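\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\title{The optimal rate in the Erd\H{o}s similarity problem in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Yip proved that every unbounded set $A\subset\R$ is avoided, up to affine copies, by a closed set $S$ with $|[x,x+1]\setminus S|\to0$. We determine the best rate of convergence available for all $A$. If $A$ meets $N$ unit intervals up to $x$, then the rate $(\log N)/N$ can be achieved in $L^q$ mean, for any finite $q$. It can be achieved pointwise unless $N$ is a slowly varying function of $x$. For every $q>1$, and hence also pointwise, this is optimal up to a constant factor. For almost every set of positive integers, we show that a decreasing rate $\eta$ can be achieved if and only if $\int_1^X\eta\ne O(\log X)$. In particular, the necessary condition given by the first moment method is not sufficient.
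\end{abstract}

\maketitle

\section{Introduction}
A \emph{nontrivial affine copy} of a set $A\subset\R$ is a set $\lambda A+t$ with $\lambda\ne0$ and $t\in\R$. The Erd\H{o}s similarity conjecture \cite{Erdos74} asserts that for every infinite $A$, some set of positive measure contains no such copy. See \cite{JLM} for a survey and \cite{OpenAI26} for the recently announced case of geometric progressions.

In the problem \emph{in the large}, $A$ is unbounded and the avoiding set must fill most of every unit interval. Write $|\cdot|$ for Lebesgue measure, and for a measurable set $S\subset\R$ put
\[
 u_S(x)=|[x,x+1]\setminus S|.
\]
Throughout, $0<\varepsilon<1$ and $R_0>0$ are arbitrary and fixed. We call $S$ \emph{admissible for $A$} if it is closed and symmetric, contains $[-R_0,R_0]$, satisfies $u_S\le\varepsilon$ and $u_S(x)\to0$ as $|x|\to\infty$, and omits infinitely many points of every nontrivial affine copy of $A$.

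Avoiding sets with $u_S\le\varepsilon$ were constructed by Bradford, Kohut, and Mooroogen \cite{BKM} for $A=\N=\{1,2,\ldots\}$, by Kolountzakis and Papageorgiou \cite{KP} for separated sequences of subexponential growth, and by Gao, Mooroogen, and Yip \cite{GMY} for some sequences of arbitrarily fast growth. Burgin, Goldberg, Keleti, MacMahon, and Wang \cite{BGKMW} obtained $u_S(x)\to0$ in the first two cases. Yip \cite[Theorem~1.2]{Yip} then proved that \emph{every unbounded set has an admissible set}, for all $\varepsilon$ and $R_0$.

Yip's theorem gives no bound on the decay of $u_S$. Call a nonincreasing function $\eta:[1,\infty)\to(0,1]$ with limit $0$ a \emph{rate}. By a first moment argument \cite[Proposition~3.1]{Yip}, if $1\le a_1<a_2<\cdots$, then a set with $u_S\le\eta$ on $[1,\infty)$ can avoid all copies of $\{a_n:n\ge1\}$ only if
\begin{equation}\label{eq:first-moment}
 \sum_{n=1}^\infty\eta(a_n)=\infty.
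\end{equation}
Any bound must therefore depend on the size of $A$, which leads to the following question.

\begin{question}\label{q}
In terms of the size of $A$, how fast can $u_S$ tend to zero for an admissible set $S$? Is condition~\eqref{eq:first-moment} sufficient?
\end{question}

Since $A$ and $-A$ have the same nontrivial affine copies, we consider sets that are unbounded above. Let $N_A(X)$ be the number of integers $1\le v\le X$ for which $A$ meets $[v,v+1)$. For $1\le q<\infty$, put
\[
 D_q(S;X)=\left(\frac1X\int_X^{2X}u_S(x)^q\,dx\right)^{1/q}.
\]
Our main theorem strengthens Yip's theorem for every unbounded set.

\begin{theorem}\label{thm:main}
Let $A\subset\R$ be unbounded above and let $1\le q<\infty$. There is a set $S$ admissible for $A$ such that, for all sufficiently large $X$,
\begin{equation}\label{eq:main}
 D_q(S;X)\le1000q\,\frac{\log N_A(X)}{N_A(X)}.
\end{equation}
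If $N_A(2X)/N_A(X)$ does not tend to $1$, then there is a set $S$ admissible for $A$ such that
\begin{equation}\label{eq:pointwise}
 u_S(x)=O_A\left(\frac{\log N_A(x)}{N_A(x)}\right)\qquad(x\to\infty).
\end{equation}
\end{theorem}

Neither estimate can be improved by more than a constant factor.

\begin{theorem}\label{thm:sharp}
There is an infinite set $A\subset\N$ with $N_A(2X)/N_A(X)\not\to1$ and the following property. For every $1<q<\infty$ there is $c>0$ such that every measurable set $S$ satisfying
\begin{equation}\label{eq:sharp}
 D_q(S;X)\le c\,\frac{\log N_A(X)}{N_A(X)}
\end{equation}
for all sufficiently large $X$ contains a nontrivial affine copy of $A$.
\end{theorem}

For a typical set of integers we determine the attainable rates exactly. Here ``almost every'' refers to including each positive integer independently with probability $1/2$.

\begin{theorem}\label{thm:criterion}
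For almost every $A\subset\N$, the following are equivalent for every rate $\eta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some set $S$ admissible for $A$ satisfies $u_S\le\eta$ on $[1,\infty)$.
\item Some measurable set $S$ with $u_S\le\eta$ on $[1,\infty)$ contains no nontrivial affine copy of $A$.
\item $\displaystyle\limsup_{X\to\infty}\frac1{\log X}\int_1^X\eta(x)\,dx=\infty$.
\end{enumerate}
\end{theorem}

For such $A$, the rate $\eta(x)=1/x$ satisfies \eqref{eq:first-moment} but is not attainable. This answers the second part of Question~\ref{q} in the negative.

Lacunary sequences are not covered by \eqref{eq:pointwise}, but they admit an even better pointwise bound.

\begin{theorem}\label{thm:lacunary}
Let $A=\{a_n:n\ge1\}$, where $a_1\ge1$ and $\inf_n a_{n+1}/a_n>1$. If a rate $\eta$ satisfies
\[
 \sum_{n=1}^\infty n^{-2}\exp\bigl(\eta(a_1)+\cdots+\eta(a_n)\bigr)=\infty,
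\]
for instance if $\eta(a_n)=1/n$, then some set $S$ admissible for $A$ satisfies $u_S\le\eta$ on $[1,\infty)$.
\end{theorem}

Two endpoint questions are left open. We do not know whether \eqref{eq:pointwise} holds for every $A$, or whether Theorem~\ref{thm:sharp} holds for $q=1$.

The proof of Theorem~\ref{thm:main} uses random removal of short intervals, as in Kolountzakis \cite{Kol97} and in \cite{KP}, and then uses Yip's theorem to handle a small set of exceptional dilations. Theorem~\ref{thm:lacunary} combines Yip's construction with Shepp's covering theorem \cite{Shepp}. The main new argument is the embedding result behind Theorems~\ref{thm:sharp} and~\ref{thm:criterion}, proved in Section~\ref{sec:sharp}. A similar logarithm occurs in covering $\Z$ by translates of a finite set; see Newman \cite{Newman} and Bollob\'as, Janson, and Riordan \cite{BJR}.

\section{Proof of the main theorem}
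We deduce Theorem~\ref{thm:main} from a general sufficient condition.

\begin{proposition}\label{prop:general}
Let $1\le q<\infty$, let $d\ge0$ be an integer, and put $K=64(q+d+2)$. Suppose that $A$ contains a sequence with $a_1\ge1$, $a_n\to\infty$, and $a_{n+1}-a_n\ge n^{-d}$. Let $\eta$ be a rate such that
\begin{equation}\label{eq:load}
 \limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\eta(Ba_n)>K\qquad\text{for every }B\ge2.
\end{equation}
Then some set $S$ admissible for $A$ satisfies $D_q(S;X)\le\eta(X)$ for all $X\ge1$. If $a_n\le n^{2q}$ for all large $n$, then we can also ensure that $u_S\le\eta$ on $[1,\infty)$.
\end{proposition}

For a positive integer $s$, let $\mathcal B_s=[1/s,s]\times[-s,s]$. The next lemma treats the copies with $(\lambda,t)\in\mathcal B_s$.

\begin{lemma}\label{lem:local}
Assume the hypotheses of Proposition~\ref{prop:general}. Given $s\in\N$ and $R\ge1$, there are $b\in A\cap(R,\infty)$ and bounded open sets $W,H\subset(R,\infty)$ such that
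\begin{enumerate}[label=\textup{(\roman*)}]
\item $|W\cap[x,x+1]|\le\eta(x)/2$ for all $x\ge1$;
\item $|H\cap[X,2X+1]|\le X(\eta(X)/2)^q$ for all $X\ge1$;
\item for every $(\lambda,t)\in\mathcal B_s$, either $\lambda A+t$ meets $W$ or $\lambda b+t\in H$.
\end{enumerate}
If $a_n\le n^{2q}$ for all large $n$, then we can take $H=\varnothing$.
\end{lemma}

\subsection{Two constructions}\label{sec:constructions}
\emph{Gluing.} Let $R_1\ge R_0+2$ and $R_{s+1}>4R_s$, and let $U_s\subset(R_s,R_{s+1}/4)$ be open for $s\in\N$. Suppose that $\sup_x|U_s\cap[x,x+1]|$ is at most $\varepsilon$ and tends to $0$ as $s\to\infty$. Suppose also that every $\lambda A+t$ with $\lambda>0$ meets infinitely many $U_s$. Then
\begin{equation}\label{eq:glue}
 S=\R\setminus\bigcup_{s\ge1}\bigl(U_s\cup(-U_s)\bigr)
\end{equation}
is admissible for $A$. Indeed, a unit interval meets at most one of the sets $\pm U_s$, and negative $\lambda$ are covered by symmetry. For $X\ge1$, the interval $[X,2X+1]$ also meets at most one $U_s$.

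\emph{Random cells.} Let $m\ge2$ be an integer. Let $F\subset[1,\infty)$ be a finite set with largest element $b$ and with all gaps at least $s/m$. A \emph{cell} is an interval $[i/m,(i+1)/m)$ with $i\in\Z$. For each integer $v$ with
\[
 s^{-1}\min F-s-1\le v\le sb+s,
\]
let an integer $0\le h_v\le m$ be given, and select $h_v$ of the cells in $[v,v+1)$ uniformly at random, independently for different $v$. Put $h_v=0$ for all other $v$. Let $W$ be the union of the intervals $((i-1)/m,(i+3)/m)$ over the selected cells. For every outcome,
\begin{equation}\label{eq:W}
 W\subset(s^{-1}\min F-s-2,\,4sb),\qquad
 |W\cap[x,x+1]|\le\frac{16}{m}\max_{|v-x|<2}h_v.
\end{equation}

Define the nets
\[
 \Lambda=[1/s,s]\cap\Bigl(\frac1s+\frac1{mb}\Z\Bigr),\qquad
 \mathcal T=[-s,s]\cap\frac1m\Z,
\]
so that $\#\Lambda\le2smb$ and $\#\mathcal T\le3sm$. Call $(\lambda,t)\in\Lambda\times\mathcal T$ \emph{missed} if $\lambda F+t$ meets no selected cell. The points of $\lambda F+t$ lie in distinct cells, and $j$ given cells in $[v,v+1)$ are all unselected with probability at most $(1-h_v/m)^j$. Hence
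\begin{equation}\label{eq:missed}
 \mathbb P\bigl((\lambda,t)\text{ is missed}\bigr)\le\exp\Bigl(-\frac1m\sum_{a\in F}h_{\lfloor\lambda a+t\rfloor}\Bigr).
\end{equation}
Rounding both coordinates of $(\lambda,t)\in\mathcal B_s$ down to the nets moves each point of $\lambda F+t$ to the left by less than $2/m$. Thus $\lambda F+t$ meets $W$ unless the rounded pair is missed.

\subsection{A probabilistic proof of Lemma~\ref{lem:local}}
Put $\ell_n=\eta(4sa_n)$. There are arbitrarily large $N$ with
\begin{equation}\label{eq:N}
 \sum_{n\le N}\ell_n\ge K\log N-2\qquad\text{and}\qquad \ell_N\ge N^{-2}.
\end{equation}
To see this, use \eqref{eq:load} to choose a large $N'$ with $\sum_{n\le N'}\ell_n\ge K\log N'$, and let $N\le N'$ be the largest index with $\ell_N\ge N^{-2}$. The discarded terms sum to less than $2$, and $N\ge K\log N'-2$ because $\ell_n\le1$.

Fix $n_0$ with $a_{n_0}/s-s-2>R$, and then take a large $N$ satisfying \eqref{eq:N}. Implied constants below do not depend on $N$. Apply the random construction with
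\[
 F=\{a_{n_0},\ldots,a_N\},\qquad b=a_N,\qquad m=N^{d+1},\qquad h_v=\lfloor m\eta(v+2)/32\rfloor.
\]
Then \eqref{eq:W} gives $W\subset(R,\infty)$ and (i).

For $(\lambda,t)\in\mathcal B_s$ we have $\lambda a_n+t+2\le4sa_n$. By \eqref{eq:missed} and \eqref{eq:N}, each pair in $\Lambda\times\mathcal T$ is therefore missed with probability at most
\[
 \exp\Bigl(\frac Nm-\frac1{32}\sum_{n=n_0}^N\ell_n\Bigr)=O(N^{-2q-2d-4}).
\]
There are $O(bN^{2d+2})$ pairs, so we can fix an outcome with $O(bN^{-2q-2})$ missed pairs. Let $H$ be the union of the intervals $(\lambda b-s-1,\lambda b+s+1)$ over the missed pairs $(\lambda,t)$. Then (iii) holds, and
\[
 |H|=O(bN^{-2q-2}).
\]
If $b\le N^{2q}$ and $N$ is large, then no pair is missed and $H=\varnothing$.

For large $N$ we have $H\subset(b/(2s),4sb)\subset(R,\infty)$. If $X\ge1$ and $[X,2X+1]$ meets $H$, then $b/(6s)\le X\le4sb$. Hence $\eta(X)\ge\ell_N\ge N^{-2}$, and
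\[
 X(\eta(X)/2)^q\ge\frac{bN^{-2q}}{6s\,2^q}\ge|H|
\]
once $N$ is large. This proves (ii). \qed

\subsection{Proof of Proposition~\ref{prop:general}}
Choose $R_1\ge R_0+2$ with $\eta(R_1-1)\le\varepsilon$. Given $R_s$, let $b_s,W_s,H_s$ be provided by Lemma~\ref{lem:local} with $R=R_s$, and choose $R_{s+1}>4R_s$ so that $W_s\cup H_s\subset(R_s,R_{s+1}/4)$.

Apply Yip's theorem to the unbounded set $\{b_s:s\ge1\}$, with $\varepsilon/2$ in place of $\varepsilon$, and call the resulting set $S_0$. Put
\[
 U_s=W_s\cup(H_s\setminus S_0).
\]
This set is open. Its measure in any unit interval is at most
\[
 \tfrac12\eta(R_s-1)+\sup_{x\ge R_s-1}u_{S_0}(x),
\]
which is at most $\varepsilon$ and tends to $0$.

Fix $\lambda>0$ and $t\in\R$. There are infinitely many $s$ with $\lambda b_s+t\notin S_0$ and $(\lambda,t)\in\mathcal B_s$. For each of them, Lemma~\ref{lem:local}(iii) shows that $\lambda A+t$ meets $U_s$. Thus the set $S$ in \eqref{eq:glue} is admissible.

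Given $X\ge1$, there is an index $s$ such that
\[
 u_S(x)\le\eta(x)/2+|H_s\cap[x,x+1]|\qquad(X\le x\le2X).
\]
Since $|H_s\cap[x,x+1]|\le1$, Fubini's theorem gives
\[
 \int_X^{2X}|H_s\cap[x,x+1]|^q\,dx\le|H_s\cap[X,2X+1]|\le X(\eta(X)/2)^q.
\]
Minkowski's inequality now yields $D_q(S;X)\le\eta(X)$. If $a_n\le n^{2q}$ for all large $n$, then every $H_s$ is empty and $u_S\le\eta$ on $[1,\infty)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
List the intervals $[v,v+1)$, $v\in\N$, that meet $A$ in increasing order, and choose $a_n\in A$ from the $(2n-1)$st. Then $a_{n+1}-a_n\ge1$, and
\[
 \nu(X):=\#\{n:a_n\le X\}=N_A(X)/2+O(1).
\]
Let $\psi(y)=\log(y+3)/(y+3)$, which decreases on $[0,\infty)$. We claim that for every $B\ge2$,
\begin{equation}\label{eq:half}
 \limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N}\psi(\nu(Ba_n))\ge\frac12.
\end{equation}

Put $\nu_j=\nu(B^j)\le B^j$. If $\nu_{j+1}\le2\nu_j$ for infinitely many $j$, take $N=\nu_j$ for these $j$. The sum is then at least $N\psi(2N)$, which gives \eqref{eq:half}. Otherwise $\nu_{j+1}>2\nu_j$ for all large $j$, and so $\log\nu_j\asymp_B j$. For $N=\nu_{2J}$, the inequality of arithmetic and geometric means shows that the sum is at least
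\[
 \sum_{j=J+1}^{2J}(\nu_j-\nu_{j-1})\psi(\nu_{j+1})
 \gg J\sum_{j=J+1}^{2J}\frac{\nu_j}{\nu_{j+1}}
 \ge J^2\Bigl(\frac{\nu_{J+1}}{\nu_{2J+1}}\Bigr)^{1/J}\ge\frac{J^2}{B^3}.
\]
Since $\log N=O_B(J)$, the claim follows in this case too.

As $200q>64(q+2)$, Proposition~\ref{prop:general} applies with $d=0$ and
\[
 \eta(X)=\min\{1,400q\,\psi(\nu(X))\}\sim800q\,\frac{\log N_A(X)}{N_A(X)}.
\]
This proves \eqref{eq:main}.

We turn to \eqref{eq:pointwise}. If $\nu(X)\ge X^\alpha$ for some $\alpha>0$ and all large $X$, then $a_n\le n^{1/\alpha}$ for large $n$, and the last assertion of Proposition~\ref{prop:general} applies with $q$ large. So assume that there is no such $\alpha$. By hypothesis, there is $0<c\le1$ such that $\nu(Y)\ge(1+c)\nu(Y/2)$ for arbitrarily large $Y$.

Fix $s\in\N$ and put $B=4s$. Starting from such a $Y$, replace $Y$ by $BY$ as long as $\nu(BY)>2\nu(Y)$. The process stops, since otherwise $\nu$ would have a polynomial lower bound. We obtain arbitrarily large $Y$ with
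\[
 \nu(Y)\ge(1+c)\nu(Y/B)\qquad\text{and}\qquad\nu(BY)\le2\nu(Y).
\]
The set $F=\{a_n:Y/B<a_n\le Y\}$ then has $k\ge c\nu(BY)/4$ elements.

Apply the random construction to $F$ with $m=k$ and $h_v=\lceil5\log k\rceil$. By \eqref{eq:missed}, each pair is missed with probability at most $k^{-5}$. This event depends on the selections for at most $k$ values of $v$. Given $v$, $a\in F$, and $t\in\mathcal T$, at most $Bk+1$ values $\lambda\in\Lambda$ satisfy $\lfloor\lambda a+t\rfloor=v$. So each $v$ affects $O_s(k^3)$ events, and each event is mutually independent of all but $\Delta=O_s(k^4)$ others. The Lov\'asz local lemma \cite[Corollary~5.1.2]{AS} says that all these events can be avoided if $ek^{-5}(\Delta+1)\le1$, which holds for large $Y$.

The resulting set $W$ meets $\lambda A+t$ for all $(\lambda,t)\in\mathcal B_s$. By \eqref{eq:W}, it lies in $(Y/(Bs)-s-2,BY)$, and whenever $[x,x+1]$ meets it,
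\[
 |W\cap[x,x+1]|\le100\,\psi(k)\le100\,\psi(c\nu(x)/4).
\]
Do this for each $s$, with $Y$ increasing sufficiently fast, and glue the sets as in \eqref{eq:glue}. This proves \eqref{eq:pointwise}. \qed

\subsection{Lacunary sequences}
We prove Theorem~\ref{thm:lacunary}. Let $\T=\R/\Z$, and let $\|\cdot\|$ denote distance to $\Z$. Shepp's theorem \cite{Shepp} states that open arcs with independent uniform centers and lengths $1>\ell_1\ge\ell_2\ge\cdots>0$ cover $\T$ almost surely if and only if $\sum_n n^{-2}\exp(\ell_1+\cdots+\ell_n)=\infty$. This condition is unaffected by deleting finitely many initial terms.

Choose $\rho>1$ with $a_{n+1}\ge\rho^2a_n$ for all $n$, and fix $c,T>0$ and $R\ge2$. We construct a bounded open set $U\subset(R,\infty)$ with $|U\cap[x,x+1]|\le\eta(x)$ for $x\ge1$ that meets $\lambda A+t$ for all $(\lambda,t)\in[c,c\rho]\times[-T,T]$. This suffices: countably many such boxes cover $(0,\infty)\times\R$, and we may list each of them infinitely often and use \eqref{eq:glue}.

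Let $I_n=(ca_n-T-1,\,c\rho a_n+T+1)$. Choose $h\in\N$ with $\sup I_n\le a_{n+h}$ for all $n$, and put $\ell_n=\eta(a_{n+h})$. Choose $n_0$ so that $\ell_{n_0}<1$ and the intervals $I_n$, $n\ge n_0$, lie in $(R,\infty)$ at mutual distances greater than $1$. Let $\theta_n$ be independent and uniform on $\T$. By Shepp's theorem and compactness, there is $k$ such that the open arcs
\[
 C_n=\{z\in\T:\|z-\theta_n\|<(1-1/k)\ell_n/2\},\qquad n_0<n\le k,
\]
fail to cover $\T$ with probability less than $\ell_{n_0}/|I_{n_0}|$.

Following \cite[Section~2.1]{Yip}, we use the frequencies $L_n=L/(a_n-a_{n_0})$, where $L$ is so large that $L_n\ge k$ for $n_0<n\le k$. Let $Z$ be the set of $y\in I_{n_0}$ for which the arcs $C_n-L_ny$ fail to cover $\T$. For fixed $y$ their centers are independent and uniform, so $\mathbb E|Z|<\ell_{n_0}$. Fix an outcome with $|Z|<\ell_{n_0}$ and an open set $V_{n_0}$ with $Z\subset V_{n_0}\subset I_{n_0}$ and $|V_{n_0}|<\ell_{n_0}$. For $n_0<n\le k$, put
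\[
 V_n=\{y\in I_n:L_ny\bmod1\in C_n\}.
\]
The measure of $V_n$ in a unit interval is at most $(1+1/L_n)(1-1/k)\ell_n\le\ell_n$. Since $\ell_n\le\eta(x)$ whenever $[x,x+1]$ meets $I_n$, the set $U=\bigcup_{n=n_0}^kV_n$ satisfies the measure bound.

Finally, let $(\lambda,t)$ lie in the box and put $y=\lambda a_{n_0}+t$. If $y\in Z$, then $y\in U$. Otherwise $L\lambda+L_ny\in C_n$ modulo $1$ for some $n$. As $L\lambda+L_ny=L_n(\lambda a_n+t)$, we get $\lambda a_n+t\in V_n$. \qed

\section{Sharpness of the rate of convergence}\label{sec:sharp}
Theorems~\ref{thm:sharp} and~\ref{thm:criterion} rest on the following embedding result.

\begin{proposition}\label{prop:embed}
Almost every $A\subset\N$ has the following property. For each $0<\kappa\le1$ there is $\beta>0$ such that, whenever a measurable set $U\subset\R$ satisfies
\[
 |U\cap[0,X]|\le\beta\log X\quad(X\ge2),\qquad |U\cap[x,x+1]|\le x^{-\kappa}\quad(x\ge1),
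\]
there are $\lambda\in[1,2]$ and $t\in[0,2]$ with $(\lambda A+t)\cap U=\varnothing$.
\end{proposition}

The difficulty is that $U$ may depend on $A$ and may have arbitrarily fine structure. We sample $U$ on a random lattice of spacing about $1/Q$, in the spirit of Varnavides' averaging argument \cite{Var}. The sample has not many more than $Q$ points, but it determines how $U$ meets about $Q^2$ copies of $\N$. This makes a union bound over all possible samples affordable.

It suffices to treat countably many $\kappa$, so we fix one. Until the end of Section~\ref{sec:embed-proof}, implied constants depend only on $\kappa$. Put
\[
 \gamma=\kappa/200,\qquad M_j=2^{2^j}\quad(j\ge0).
\]

\subsection{A discrete property of random sets}
Call $E\subset\N$ \emph{$i$-thin} if $\#(E\cap[1,M_h])\le\gamma2^h$ for all $0\le h\le i$. Define
\[
 w_j(E)=\prod_{n\in E\cap[1,M_j]}2\cdot\one_{\{n\notin A\}}.
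\]
This is a discrete version of the usual martingale in random covering problems; see \cite[Chapter~11]{Kahane}. If $E$ is $j$-thin, then $0\le w_j(E)\le M_j^\gamma$.

For a given $j$, write
\[
 M=M_j,\qquad Q=\lceil M^{20\gamma}\rceil,
\]
and let $i$ be the least integer with $2^i\ge M^{3\gamma}$. Thus $M_{j+1}=M^2$ and $\log M_i\le2M^{3\gamma}$. We always take $j$ so large that $i\ge j+1$ and $4Q\le M$. Set
\[
 f(E)=\begin{cases}w_{j+1}(E)-w_j(E)&\text{if $E$ is $i$-thin},\\0&\text{otherwise.}\end{cases}
\]
Then $|f|\le M^{2\gamma}$, and $f(E)=f(E\cap[1,M_i])$.

Let $\mathcal G=\{(l,r)\in\Z^2:Q\le l<2Q,\ 0\le r<l\}$, so that $\#\mathcal G\le2Q^2$. For $Y\subset\Z\cap[0,4QM_i)$ and $(l,r)\in\mathcal G$, put
\[
 E_{l,r}=\{1\le n\le M_i:ln+r\in Y\}.
\]
Call $Y$ \emph{regular} if $\#Y\le QM^{6\gamma}$ and the sets $E_{l,r}\cap(M,M^2]$, $(l,r)\in\mathcal G$, are pairwise disjoint. Regularity does not involve $A$. For an interval $J$ of integers in $[Q,2Q)$, define
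\[
 Z(J,Y)=\frac1Q\sum_{l\in J}\frac1l\sum_{r=0}^{l-1}f(E_{l,r}).
\]
We always have $|Z(J,Y)|\le M^{2\gamma}$.

\begin{lemma}\label{lem:discrete}
Almost surely, for all sufficiently large $j$, we have $|Z(J,Y)|\le M^{-\gamma}$ for every $J$ and every regular $Y$.
\end{lemma}

\begin{proof}
Fix $J$ and a regular $Y$, and condition on $A\cap[1,M]$. If $E_{l,r}$ is $i$-thin, then
\[
 f(E_{l,r})=w_j(E_{l,r})\Bigl(\prod_{n\in E_{l,r}\cap(M,M^2]}2\cdot\one_{\{n\notin A\}}-1\Bigr).
\]
By regularity, $Z(J,Y)$ is thus a sum of at most $2Q^2$ independent variables of mean zero, each of absolute value at most $M^{2\gamma}Q^{-2}$. Hoeffding's inequality \cite{Hoeffding} gives
\[
 \mathbb P\bigl(|Z(J,Y)|>M^{-\gamma}\bigr)\le2\exp(-Q^2M^{-6\gamma}/4)\le2\exp(-QM^{14\gamma}/4).
\]
The number of pairs $(J,Y)$ with $Y$ regular is at most
\[
 (Q+1)^2(4QM_i+1)^{QM^{6\gamma}}=\exp\bigl(O(QM^{9\gamma})\bigr).
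\]
The union bound and the Borel--Cantelli lemma complete the proof.
\end{proof}

\subsection{Two estimates for the set to be avoided}
By outer regularity, we may enlarge the set $U$ in Proposition~\ref{prop:embed} to an open set at the cost of doubling both bounds. So from now on $U$ is open and
\begin{equation}\label{eq:U}
 |U\cap[0,X]|\le2\beta\log X\quad(X\ge2),\qquad |U\cap[x,x+1]|\le2x^{-\kappa}\quad(x\ge1),
\end{equation}
where $\beta\le\gamma^2/600$. Equip $[1,2]\times[0,1)$ with the probability measure $d\mu=d\lambda\,d\tau/(\lambda\log2)$. For $p=(\lambda,\tau)$, put
\[
 E(p)=\{n\in\N:\lambda(n+\tau)\in U\}.
\]
The first estimate uses a one-dimensional analogue of Rogers' second moment bound for random lattices \cite{Rogers}.

\begin{lemma}\label{lem:thin}
For every $h\ge0$, we have $\mu\{p:\#(E(p)\cap[1,M_h])>\gamma2^h\}\le2^{-h-3}$.
\end{lemma}

\begin{proof}
Let $V=U\cap[0,4M_h]$, so that $|V|\le6\beta2^h\le\gamma2^{h-1}$. The count in question is at most
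\[
 G(\lambda,\tau)=\sum_{n\in\Z}\one_V(\lambda(n+\tau)).
\]
The $k$th Fourier coefficient of $G(\lambda,\cdot)$ is $\lambda^{-1}\widehat{\one_V}(k/\lambda)$. By Parseval's identity and the substitution $\xi=k/\lambda$,
\[
 \int\Bigl(G-\frac{|V|}\lambda\Bigr)^2d\mu
 =\frac2{\log2}\sum_{k\ge1}\int_1^2\bigl|\widehat{\one_V}(k/\lambda)\bigr|^2\frac{d\lambda}{\lambda^3}
 \le\frac2{\log2}\sum_{k\ge1}\frac1k\int_{k/2}^k\bigl|\widehat{\one_V}(\xi)\bigr|^2d\xi.
\]
Since $\sum_{\xi\le k\le2\xi}1/k\le2$ for $\xi>0$ and $\int_0^\infty|\widehat{\one_V}|^2=|V|/2$, this is at most $3|V|$. Chebyshev's inequality gives
\[
 \mu\{G>\gamma2^h\}\le\frac{3|V|}{(\gamma2^{h-1})^2}\le72\beta\gamma^{-2}2^{-h}\le2^{-h-3}.\qedhere
\]
\end{proof}

Now let $(\sigma,\theta)$ be a random point of $[1/(2Q),2/Q]\times[0,1)$ with density $1/(\sigma\log4)$, and put
\begin{equation}\label{eq:sample}
 Y=\{k\in\Z\cap[0,4QM_i):\sigma(k+\theta)\in U\}.
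\end{equation}

\begin{lemma}\label{lem:regular}
The set $Y$ in \eqref{eq:sample} is regular with probability $1-O(M^{-3\gamma})$.
\end{lemma}

\begin{proof}
Averaging over $\theta$ gives
\[
 \mathbb E\,\#Y\le2Q\,|U\cap[0,8M_i]|=O(QM^{3\gamma}).
\]
Hence $\#Y>QM^{6\gamma}$ has probability $O(M^{-3\gamma})$.

For disjointness, fix $(l,r),(l',r')\in\mathcal G$ with either $l<l'$, or $l=l'$ and $r<r'$. For $M<n\le M^2$, let $P_n$ be the probability that $n\in E_{l,r}\cap E_{l',r'}$, and put
\[
 k=ln+r,\qquad g=(l'-l)n+r'-r\ge1.
\]
Substituting $y=\sigma(k+\theta)$ gives
\begin{equation}\label{eq:collision}
 P_n\le4Q^2\iint_{\substack{1/(2Q)\le\sigma\le2/Q\\ \sigma k\le y<\sigma(k+1)}}\one_U(y)\,\one_U(y+\sigma g)\,d\sigma\,dy.
\end{equation}
In this region $n/2\le y\le8n$. So only $y$ in $U^*=U\cap[M/2,8M^2]$ contribute, and $|U^*|=O(\log M)$. Also, by \eqref{eq:U}, any subinterval of $[M/2,\infty)$ of length at most $4$ meets $U$ in measure $O(M^{-\kappa})$.

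Suppose first that $l=l'$. Then $g$ does not depend on $n$, we have $0<\sigma g\le4$, and the regions in \eqref{eq:collision} are disjoint for different $n$. Summing over $n$ and integrating first in $\sigma$, we obtain
\begin{equation}\label{eq:sum-collision}
 \sum_{M<n\le M^2}P_n=O(Q^2M^{-\kappa}|U^*|).
\end{equation}

Suppose next that $l<l'$. Since $n>4Q$, we have $n/2\le g\le2k$. For fixed $y$, the variable $\sigma$ in \eqref{eq:collision} ranges over an interval of length at most $2/(Qk)$, so $y+\sigma g$ ranges over an interval of length at most $4$. The integral in $\sigma$ is therefore $O(M^{-\kappa}/g)=O(M^{-\kappa}/n)$. As $\sum_{y/8\le n\le2y}1/n=O(1)$, estimate \eqref{eq:sum-collision} holds again.

Summing over the $O(Q^4)$ pairs in $\mathcal G$, we find that disjointness fails with probability
\[
 O(Q^6M^{-\kappa}\log M)=O(M^{-80\gamma}\log M)=O(M^{-3\gamma}).\qedhere
\]
\end{proof}

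\subsection{Proof of Proposition~\ref{prop:embed}}\label{sec:embed-proof}
Fix $A$ satisfying the conclusion of Lemma~\ref{lem:discrete}. Let $j$ be large in terms of $A$ and $\kappa$ only, let $Y$ be as in \eqref{eq:sample}, and put
\[
 J_\sigma=\{l\in\Z\cap[Q,2Q):1\le\sigma l\le2\}.
\]
For $l\in J_\sigma$ and $0\le r<l$, we have
\[
 E_{l,r}=E\Bigl(\sigma l,\frac{r+\theta}l\Bigr)\cap[1,M_i].
\]
For each $l\in[Q,2Q)$, the interval $[1/l,2/l]$ lies within the range of $\sigma$. The substitutions $\lambda=\sigma l$ and $\tau=(r+\theta)/l$ therefore give
\[
 \int f(E(p))\,d\mu(p)=2\,\mathbb E\,Z(J_\sigma,Y).
\]
By Lemmas~\ref{lem:discrete} and~\ref{lem:regular}, the right side has absolute value at most
\[
 2M^{-\gamma}+O(M^{-3\gamma})M^{2\gamma}=O(M^{-\gamma}).
\]

Let $\Omega$ be the set of $p$ for which $E(p)$ is $h$-thin for every $h$. By Lemma~\ref{lem:thin}, $\mu(\Omega)\ge3/4$. By the same lemma, the set of $p\notin\Omega$ for which $E(p)$ is $i$-thin has measure at most $2^{-i}\le M^{-3\gamma}$. This set contributes at most $M^{-\gamma}$ to the integral of $|f|$. Hence
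\begin{equation}\label{eq:increment}
 \left|\int_\Omega w_{j+1}(E(p))\,d\mu-\int_\Omega w_j(E(p))\,d\mu\right|\le CM_j^{-\gamma},
\end{equation}
where $C$ depends only on $\kappa$.

Choose $j_0$, depending only on $A$ and $\kappa$, so that \eqref{eq:increment} holds for all $j\ge j_0$ and $C\sum_{j\ge j_0}M_j^{-\gamma}\le1/4$. Then choose $0<\beta\le\gamma^2/600$ with $2\beta\log(4M_{j_0})\le1/4$. Averaging over $\tau$ gives
\[
 \int\#(E(p)\cap[1,M_{j_0}])\,d\mu\le|U\cap[0,4M_{j_0}]|\le\frac14.
\]
So $w_{j_0}(E(p))=1$ on a subset of $\Omega$ of measure at least $1/2$. Summing \eqref{eq:increment}, we conclude that
\[
 \int_\Omega w_j(E(p))\,d\mu\ge\frac14\qquad(j\ge j_0).
\]

In particular, for each $j\ge j_0$ there is $p=(\lambda,\tau)$ with $E(p)\cap A\cap[1,M_j]=\varnothing$. Taking $t=\lambda\tau$, we see that the sets
\[
 \{(\lambda,t)\in[1,2]\times[0,2]:\lambda a+t\notin U\text{ for all }a\in A\cap[1,M_j]\}
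\]
are nonempty. They are nested, and they are compact because $U$ is open. Any point of their intersection gives the required copy. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $A_0\subset\N$ have asymptotic density $1/2$ and the property in Proposition~\ref{prop:embed}. Put
\[
 A=A_0\cap\bigcup_{j\ge2}[M_j,2M_j].
\]
Then $N_A(M_j)=O(M_j^{1/2})$ and $N_A(2M_j)\sim M_j/2$, so $N_A(2X)/N_A(X)\not\to1$.

Given $q>1$, let $\kappa=(1-1/q)/2$, and let $\beta$ be the corresponding constant for $A_0$. Suppose that $S$ satisfies \eqref{eq:sharp} for large $X$. Choose an integer $B\ge4$ so large that \eqref{eq:sharp} holds for all $X\ge B$ and that $N_A(BM_j/2)\ge M_j/3$ for all $j\ge2$. With $\eta_j=3c(\log M_j)/M_j$, it follows that
\[
 \int_{BM_j/2}^{8BM_j}u_S(x)^q\,dx\le8BM_j\eta_j^q\qquad(j\ge2).
\]
Let $U$ be the set of $x\in\bigcup_{j\ge2}[M_j,8M_j]$ with $Bx\notin S$. For an interval $I=[y,z]\subset[M_j,8M_j]$ of length at least $1$, H\"older's inequality gives
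\[
 |U\cap I|\le\frac1B\int_{By-1}^{Bz}u_S(x)\,dx\le8|I|^{1-1/q}M_j^{1/q}\eta_j.
\]
Taking $I=[M_j,8M_j]$ and summing over $j$ with $M_j\le X$, we get $|U\cap[0,X]|=O(c\log X)$ for $X\ge2$. Taking $|I|=1$, we get $|U\cap[x,x+1]|=O_q(cx^{-\kappa})$ for $x\ge1$. The implied constants do not depend on $S$ or $B$.

If $c$ is small in terms of $q$ and $\beta$, Proposition~\ref{prop:embed} gives $\lambda\in[1,2]$ and $t\in[0,2]$ with $(\lambda A_0+t)\cap U=\varnothing$. Since $\lambda A+t\subset\bigcup_{j\ge2}[M_j,8M_j]$, this means that $B\lambda A+Bt\subset S$. \qed

\subsection{Proof of Theorem~\ref{thm:criterion}}
Almost every $A=\{a_1<a_2<\cdots\}\subset\N$ has the property in Proposition~\ref{prop:embed} and satisfies $a_n\le3n$ for all large $n$. Fix such a set. Clearly (i) implies (ii).

Assume (iii). For each $B\ge2$, monotonicity gives
\[
 \sum_{n\le N}\eta(Ba_n)\ge\frac1{3B}\int_1^{3BN}\eta(x)\,dx-O(1),
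\]
so the upper limit in \eqref{eq:load} is infinite. Proposition~\ref{prop:general} with $q=1$ and $d=0$ gives (i).

Finally, suppose that (iii) fails. Then $\int_1^X\eta=O(\log X)$ for $X\ge2$, and monotonicity gives $\eta(x)=O(x^{-1/2})$. Let $S$ be measurable with $u_S\le\eta$ on $[1,\infty)$. For a positive integer $B$, the set $U=\{x:Bx\notin S\}$ satisfies
\[
 |U\cap[0,X]|\le\frac1B\Bigl(2+\int_1^{BX}\eta\Bigr)\quad(X\ge2),\qquad
 |U\cap[x,x+1]|\le\eta(Bx)\quad(x\ge1).
\]
For large $B$, Proposition~\ref{prop:embed} applies with $\kappa=1/2$, and $S$ contains a copy $B\lambda A+Bt$. Hence (ii) fails. \qed

\end{document}
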